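# Sliding bars: a short proof of the Chrobak–Dürr theorem on hv-convex polyominoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrobak and Dürr proved that an hv-convex polyomino in an $m\times n$ grid can be reconstructed from its row and column sums in time $O(mn\min(m^2,n^2))$. We give a simpler proof. Place a bar of the prescribed length in every row and in every column. If the horizontal bars cover the vertical bars, the two pictures coincide, because they have the same area. Convexity and both projections are then automatic. Once two cells are guessed, covering is enforced by one rule and its mirror image, and these rules are 2-SAT clauses.

## 1. The theorem

Write $[n]=\{1,\dots,n\}$. An *interval* is a set of consecutive integers. For a set of cells $T\subseteq[m]\times[n]$, *row* $i$ of $T$ is $\{j:(i,j)\in T\}$, and *column* $j$ is $\{i:(i,j)\in T\}$. The set $T$ is *hv-convex* if all its rows and columns are intervals. It is a *polyomino* if it is connected, two cells being adjacent when they share a side.

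Given nonnegative integers $r_1,\dots,r_m$ and $c_1,\dots,c_n$, a *solution* is an hv-convex polyomino with $r_i$ cells in row $i$ and $c_j$ cells in column $j$, for all $i$ and $j$.

**Theorem (Chrobak and Dürr [5]).** *One can find a solution, or decide that none exists, in deterministic time $O(mn\min(m^2,n^2))$.*

This is the main theorem of [5]. That paper also gives a separate algorithm for the special case in which some row is full, which we do not discuss.

### Previous work

The problem becomes NP-complete if either connectivity or hv-convexity is dropped [11]. With both conditions, there are two established approaches.

* **Filling.** Barcucci, Del Lungo, Nivat and Pinzani [3] gave the first polynomial algorithm, with running time $O(m^4n^4)$. It guesses where the polyomino touches the four sides of the grid, propagates forced cells, and settles the remaining cells by 2-SAT. Brunetti et al. [4] refined this approach to $O(mn\log(mn)\min(m^2,n^2))$. Gerard [7] gives a recent account.
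* **Corner regions.** Chrobak and Dürr [5] characterize the complement of an hv-convex polyomino as a disjoint union of four staircase-shaped corner regions, subject to two diagonal conditions. They guess one cell in the first column and one in the last, and describe the four regions by six families of 2-SAT clauses. Later adaptations include [2, 10].

To my knowledge, the bound of [5] is still the best worst-case bound, and its proof is the simplest one published.

### What is new

The contribution is a new proof of the same bound. Its core is the Lemma below, which characterizes solutions by rules on the positions of $m+n$ independent bars. The proof uses no corner regions, no structure theorem for polyominoes, and no filling operations. Section 3 compares it with [5] in detail.

Three ideas are retained from [5]: guessing two cells, using 2-SAT (as [3] also does), and using $\sum r_i=\sum c_j$ to turn a one-sided condition into an equality. Describing a row by its starting position appears in the special-case algorithm of [5], and is common in SAT models of nonograms (see, e.g., [8]). Separate copies of the picture for rows and for columns appear in the optimization method of Dahl and Flatberg [6]. We translate positions into Boolean variables by the standard order encoding (see [9]).

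The only external result we use is the following, which [5] also uses.

**Fact (Aspvall, Plass and Tarjan [1]).** *Given a conjunction of clauses with at most two literals each, one can find a satisfying assignment, or decide that none exists, in time linear in the number of variables and clauses.*

## 2. The proof

As in [5], we may assume
$$m\le n,\qquad 1\le r_i\le n,\qquad 1\le c_j\le m,\qquad \sum_i r_i=\sum_j c_j .$$
Indeed, the all-zero input is trivial, and the nonempty rows of a polyomino are consecutive, as are its nonempty columns. So we delete leading and trailing zeros, transpose if necessary, and reject the input if a condition still fails.

### Bars and rules

A *placement* consists of

* an interval $H_i\subseteq[n]$ of size $r_i$ for each row $i$ (the *horizontal bars*), and
* an interval $V_j\subseteq[m]$ of size $c_j$ for each column $j$ (the *vertical bars*).

The two families are not assumed to describe the same set of cells. For a bar $I$ and an integer $p$, write $I>p$ if every element of $I$ is greater than $p$. Define $I<p$ likewise.

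For $k,l\in[m]$, the *$(k,l)$-rules* are the following, where (L) and (R) range over all cells $(i,j)$.

$$
H_i>j\ \Longrightarrow\ \begin{cases}V_j>i&\text{if } i<k,\\ V_j<i&\text{if } i\ge k.\end{cases}\tag{L}
$$

$$
H_i<j\ \Longrightarrow\ \begin{cases}V_j>i&\text{if } i<l,\\ V_j<i&\text{if } i\ge l.\end{cases}\tag{R}
$$

$$
V_j\cap V_{j+1}\ne\emptyset\qquad(1\le j<n).\tag{C}
$$

Rule (L) says that a vertical bar to the left of $H_i$ stays on the same side of row $i$ as row $k$. Rule (R) is its mirror image.

A set whose columns are the nonempty intervals $V_1,\dots,V_n$ is connected if and only if (C) holds. This is because each column is connected, and cells in different columns are adjacent exactly when they lie in the same row and in consecutive columns.

**Lemma.** *A placement consists of the rows and columns of a solution if and only if it obeys the $(k,l)$-rules for some $k,l\in[m]$.*

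*Proof.* ($\Rightarrow$) Choose $k\in V_1$ and $l\in V_n$. Rule (C) holds because the solution is connected.

Suppose $H_i>j$. Then none of $V_1,\dots,V_j$ contains $i$. By (C), their union is an interval. This interval contains $k$ and misses $i$, so it lies entirely on the same side of $i$ as $k$. In particular $V_j$ does, which is (L). The same argument with $V_j,\dots,V_n$ and $l$ gives (R).

($\Leftarrow$) Put
$$H=\{(i,j):j\in H_i\},\qquad V=\{(i,j):i\in V_j\}.$$
If a cell $(i,j)$ is not in $H$, then $H_i>j$ or $H_i<j$, since $H_i$ is an interval. In either case (L) or (R) gives $i\notin V_j$. Hence $V\subseteq H$. But
$$|V|=\sum_j c_j=\sum_i r_i=|H|,$$
so $V=H$. This set has rows $H_i$ and columns $V_j$, so it is hv-convex and has the required sums. By (C) it is connected. ∎

### The rules are a 2-SAT instance

Consider a bar $I\subseteq[M]$ of size $d$, where $M=n$ for a horizontal bar and $M=m$ for a vertical one. Its possible positions are $I=\{s+1,\dots,s+d\}$ with $0\le s\le M-d$. For every integer $p$,
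$$I>p\iff s\ge p,\qquad\qquad I<p\iff\neg\,(I>p-d).\tag{1}$$

The statement $I>p$ is always true for $p\le0$ and always false for $p>M-d$. For $1\le p\le M-d$, regard it as a Boolean variable, and impose
$$(I>p+1)\Longrightarrow(I>p)\qquad(1\le p<M-d).\tag{2}$$
An assignment satisfies (2) exactly when, for some $s$, the first $s$ variables are true and the rest are false. So the assignments satisfying (2) for all bars are precisely the placements.

By (1), every statement $I>p$ or $I<p$ is now a literal or a constant. For fixed $k$ and $l$, each instance of (L) or (R) is therefore a 2-SAT clause as it stands.

Two vertical bars are disjoint intervals exactly when, for some $i\in[m]$, one is $>i$ and the other is $<i+1$. So (C) is equivalent to the clauses
$$\neg(V_j>i)\ \vee\ \neg(V_{j'}<i+1)\qquad(i\in[m];\ \ j,j'\in[n],\ |j-j'|=1).\tag{3}$$

### The algorithm

For each of the $m^2$ pairs $(k,l)$, form the clauses (L), (R), (2) and (3), simplify the constants, and apply the Fact. If some instance is satisfiable, output the cells covered by its horizontal bars. Otherwise report that there is no solution.

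By the Lemma, the answer is correct. Each instance has fewer than $2mn$ variables. It has $2mn$ clauses from (L) and (R), at most $2mn$ from (2), and at most $2mn$ from (3). It is therefore built and solved in time $O(mn)$. Since $m\le n$, the total time is $O(m^2\cdot mn)=O(mn\min(m^2,n^2))$. This proves the Theorem. ∎

## 3. Comparison with the original proof

In [5] the unknowns describe the complement of the polyomino. Each required property must be translated into a statement about four corner regions, and each translation must be checked in both directions. Here each family of bars satisfies half of the convexity and sum requirements by definition. Apart from connectivity, only the inclusion $V\subseteq H$ remains to be enforced.

| | Chrobak–Dürr [5] | This proof |
|---|---|---|
| Unknowns | Four corner regions | One position per row and per column |
| Geometric input | Characterization of hv-convex polyominoes by corner regions (Lemma 1 of [5]) | A chain of overlapping intervals has an interval as its union |
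| Well-formed unknowns | Eight monotonicity patterns (*Cor*) and disjointness (*Dis*) | One monotonicity pattern, (2) |
| Convexity | From the corner lemma | Immediate from $V=H$ |
| Row and column sums | Separate families for columns (*LBC*) and rows (*UBR*), then a count | Immediate from $V=H$, which follows from (L), (R) and a count |
| Connectivity | Diagonal conditions (*Con*) and the corner lemma | Consecutive columns meet |
| Guessed cells | Enforced by clauses (*Anc*); *UBR* has four cases involving both guesses | Need not be enforced; each rule involves one guess |
| Variables | $4mn$ | Fewer than $2mn$ |
| Clauses per cell | About 21, or 17 after the pruning of *Dis* noted in [5] | At most 6 |

The main saving is that the corner lemma, which [5] states as a consequence of the definitions without a written proof, is not needed in either direction. We never show that the complement splits into four parts, that these parts are staircases, or which of them meet a given row.

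## 4. Two variants

Under the normalization of Section 2, the same proof handles two variants within the same time bound.

**Diagonal adjacency.** Suppose that cells sharing only a corner also count as adjacent, as in [2, 4]. Connectivity then says that each $V_j\cup V_{j+1}$ is an interval, and we take this as rule (C). The unions $V_1\cup\dots\cup V_j$ and $V_j\cup\dots\cup V_n$ are still intervals, so the proof of the Lemma is unchanged. In (3), replace $i+1$ by $i$.

**Prescribed cells.** To forbid a cell $(i,j)$, add the clause $(H_i>j)\vee(H_i<j)$. To require it, add the unit clauses $\neg(H_i>j)$ and $\neg(H_i<j)$. Any partial picture can be imposed in this way with at most $2mn$ further clauses.
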